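\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
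\numberwithin{equation}{section}

\title[Continuity at singular cocycles]{Random linear cocycles in any dimension:\\ continuity at singular cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study locally constant cocycles over a Bernoulli or Markov shift with values in arbitrary, possibly singular, $d\times d$ matrices, under no irreducibility or simplicity assumption. We prove a dichotomy of Bochi-Ma\~n\'e type in every dimension: if $r$ is the least rank of a component, then either arbitrarily small perturbations send the $r$-th Lyapunov exponent to $-\infty$, or all the exponents are continuous. We also prove that at every singular cocycle, discontinuity points included, the Lyapunov spectrum is the non-tangential limit of the spectra of invertible cocycles, with an optimal approach region. Finally, along any convergent sequence of cocycles, the whole spectrum converges as soon as the sum of the finite exponents does.
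\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $f$ be an ergodic transformation of a probability space $(X,\mu)$, let $\K$ be $\R$ or $\C$, and let $A\colon X\to\Mat_d(\K)$ be bounded and measurable. These data define a linear cocycle with iterates $A^m(x)=A(f^mx)\cdots A(fx)$. Its Lyapunov exponents $L_1(A)\ge\dots\ge L_d(A)\ge-\infty$ are given by the almost sure limits
$$
\Lambda_j(A):=L_1(A)+\dots+L_j(A)=\lim_{m\to\infty}\frac1m\log\norm{\wedge^jA^m(x)} .
$$
We put $\Lambda_0:=0$ and $L_{d+1}:=-\infty$, and we write $\rho(A)$ for the number of finite exponents. Limits and continuity are understood in $[-\infty,\infty)$.

How the exponents depend on $A$ is a basic question of the theory. Among continuous cocycles they are often discontinuous. The theorems of Bochi-Ma\~n\'e~\cite{Bo} and Bochi-Viana~\cite{BoV} show that, over an aperiodic homeomorphism, a gap in the spectrum is stable only when it comes from a dominated splitting.

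\smallskip

This paper is about random cocycles. Fix an alphabet $\Ascr=\{1,\dots,k\}$ and let $f$ be the shift on $\Ascr^\Z$. The measure $\mu$, fixed throughout, is either Bernoulli, with weights $p_a>0$, or Markov, with a primitive transition matrix. A tuple $A=(A_1,\dots,A_k)\in\Mat_d(\K)^k$ defines the cocycle $\omega\mapsto A_{\omega_0}$, and the $A_a$ are called its components. For a word $w=w_1\dots w_m$ we write $A_w:=A_{w_m}\cdots A_{w_1}$, the empty word giving the identity. The word is \emph{admissible} if its cylinder has positive measure. Its \emph{rank} is that of $A_w$, and it is \emph{null} if $A_w=0$.

For invertible matrices and independent products, the exponents are continuous. This is due to Furstenberg and Kifer~\cite{FK} and Hennion~\cite{He} under an irreducibility hypothesis. That hypothesis was removed by Bocker-Neto and Viana~\cite{BV} for $d=2$ and by Avila, Eskin and Viana~\cite{AEV} for all $d$. See~\cite{MV} for Markov products with $d=2$, and~\cite{Ba} for pointwise H\"older continuity of simple exponents.

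Singular components change the picture, as the examples in~\cite{LR,AEV,DF} show. Duarte, Dur\~aes, Graxinha and Klein~\cite{DDGK1} explained this for real $2\times2$ matrices of nonnegative determinant. A cocycle with both singular and invertible components is then either projectively uniformly hyperbolic, so that $L_1$ is analytic near it, or a limit of cocycles with a null word. Their proof builds on~\cite{ABY} and on the monotonicity of rotations of the projective line, which is not available in higher dimension or for negative determinants. In higher dimension, continuity is known for cocycles of constant rank under irreducibility hypotheses~\cite{DF}, and for quasi-irreducible laws that have a gap and satisfy a moment condition~\cite{DG}.

\smallskip

Our first result is a dichotomy for all dimensions and all ranks.

\begin{theorem}\label{thm dichotomy}
Let $A\in\Mat_d(\K)^k$ and let $r:=\min_a\rank A_a\ge1$. Exactly one of the following holds.
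\begin{enumerate}
\item[(a)] $A$ is a limit of cocycles $B^{(n)}$ that have an admissible word of rank less than $r$. In particular $L_r(B^{(n)})=-\infty$.
\item[(b)] $L_r(A)>-\infty$, and all of $L_1,\dots,L_d$ are continuous at $A$ as functions on $\Mat_d(\K)^k$.
\end{enumerate}
\end{theorem}

Almost every cocycle with prescribed ranks has $L_r>-\infty$ (Remark~\ref{rmk ae}). For such cocycles the theorem says that the loss of rank of a finite word is the only cause of discontinuity. In two situations we recover the full strength of the conclusion in~\cite{DDGK1}, that continuity implies analyticity.

\begin{corollary}\label{cor analytic}
Let $A$ and $r$ be as above.
\begin{enumerate}
\item If $\K=\C$ and $L_r(A)>-\infty$, then $\Lambda_r$ is either discontinuous at $A$ or pluriharmonic, hence real analytic, near $A$.
\item If $\K=\R$, $r=1$, $\mu$ is Bernoulli and the entries of $A$ are nonnegative, then either $A$ is a limit of real cocycles with a null word, or it strictly preserves a proper convex cone and $L_1$ is analytic near $A$.
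\end{enumerate}
\end{corollary}

Every singular cocycle lies on the boundary of $\GL_d(\K)^k$. Our second result shows that, however discontinuous the spectrum is on this boundary, it is at \emph{every} point the non-tangential limit of its values inside.

\begin{theorem}\label{thm nontangential}
Let $A\in\Mat_d(\K)^k$ be arbitrary and let $B^{(n)}\in\GL_d(\K)^k$. Assume that for some $\ep_n\to0$ and some $N<\infty$,
\begin{equation}\label{approach}
\norm{B^{(n)}_a-A_a}\le\ep_n\quad\text{and}\quad\norm{(B^{(n)}_a)^{-1}}\le\ep_n^{-N}\qquad\text{for all }a,n .
\end{equation}
Then $L_j(B^{(n)})\to L_j(A)$ for every $j$.
\end{theorem}

The constant $N$ cannot be replaced by any function $N(\ep_n)$ that tends to infinity (Example~\ref{ex sharp}).

\begin{corollary}\label{cor curves}
Let $t\mapsto B(t)\in\Mat_d(\K)^k$ be analytic near $t=0$, with invertible components for $t\ne0$. Then all Lyapunov exponents of $B(t)$ are continuous at $t=0$. In particular, for every cocycle $A$ and every $j$,
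$$\lim_{t\to0}L_j(A_1+tI,\dots,A_k+tI)=L_j(A).$$
\end{corollary}

The closest earlier results are of two kinds. Froyland, Gonz\'alez-Tokman and Quas~\cite{FGQ} proved convergence of the exponents of non-invertible cocycles under uniformly distributed noise, whereas here the perturbation is deterministic. Dujardin and Favre~\cite{DuF} determined the exponent of a degenerating family in $\SL_2(\C)$ up to an error $o(\log|t|^{-1})$, whereas Corollary~\ref{cor curves} concerns the term of order one.

Our third result decides convergence along an arbitrary sequence. It is used in the proof of Theorem~\ref{thm dichotomy}.

\begin{theorem}\label{thm determinant}
Let $B^{(n)}\to A$ in $\Mat_d(\K)^k$ and let $\rho=\rho(A)$. Then $L_j(B^{(n)})\to L_j(A)$ for every $j$ if and only if $\Lambda_\rho(B^{(n)})\to\Lambda_\rho(A)$.
\end{theorem}

If $A$ is invertible then $\Lambda_\rho$ is the average of $\log|\det|$, and the condition is automatic. In the Bernoulli case we thus recover the theorem of~\cite{AEV} for finitely many matrices with fixed weights. We do not use that theorem, and our method does not give its general form for compactly supported laws.

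Two questions are not settled here. We do not show that alternative (b) forces a dominated splitting in general. And when (a) holds with $r\ge2$, we do not decide which of $L_1,\dots,L_{r-1}$ are continuous at $A$; Theorem~\ref{thm relative} gives partial information.

\smallskip

The proofs of Theorems~\ref{thm nontangential} and~\ref{thm determinant} share one device. We measure each $B^{(n)}$ in a norm of its own, which may degenerate as $n\to\infty$, chosen so that the matrices stay bounded and their limit becomes quasi-irreducible. This is an archimedean version of the change of lattice in Ribet's lemma~\cite{Ri}. A rescaling near an invariant subspace also appears in~\cite{Ba}, where it is combined with the induction of~\cite{AEV}.

As an application, we obtain the strong coupling asymptotics of the Anderson-Bernoulli model on a strip at every energy (Example~\ref{ex strip}). For width one this proves a limit stated without proof in~\cite[Example 5.4]{DDGK1}.

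\smallskip

Section~\ref{norms} collects basic facts and constructs the adapted norms. Theorems~\ref{thm determinant}, \ref{thm nontangential} and~\ref{thm dichotomy} are proved in Sections~\ref{determinant}, \ref{nontangential} and~\ref{dichotomy}, in this order. Section~\ref{examples} contains the examples.

\section{Adapted norms}\label{norms}

A real cocycle and its complexification have the same exponents, so until Section~\ref{dichotomy} we take $\K=\C$. We write $\E_m$ and $\Pp_m$ for expectation and probability over words $w$ of length $m$, and $\norm{B-A}:=\max_a\norm{B_a-A_a}$. By subadditivity,
$$\Lambda_j(B)=\inf_m\frac1m\,\E_m\log\norm{\wedge^jB_w},$$
so each $\Lambda_j$ is upper semicontinuous. We call $j$ a \emph{gap} of $A$ if $L_j(A)>L_{j+1}(A)$. The exponents of $\wedge^jA$ are the sums of $j$ exponents of $A$ with distinct indices. Hence, if $j$ is a gap, the top exponent of $\wedge^jA$ is finite and simple.

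\begin{lemma}\label{lem gaps}
If $B^{(n)}\to A$ and $\Lambda_j(B^{(n)})\to\Lambda_j(A)$ for every gap $j$ of $A$, then all the exponents converge.
\end{lemma}

\begin{proof}
The function $j\mapsto\Lambda_j(B^{(n)})$ is concave. The function $j\mapsto\Lambda_j(A)$ is affine between $0$ and the first gap, and between consecutive gaps, the last gap being $\rho(A)$. So $\liminf\Lambda_j(B^{(n)})\ge\Lambda_j(A)$ for all $j\le\rho(A)$, and upper semicontinuity gives convergence. For $j>\rho(A)$ we have $L_j(B^{(n)})\le\Lambda_j(B^{(n)})/j\to-\infty$.
\end{proof}

Because singular matrices are allowed, Markov cocycles reduce to Bernoulli ones. We use the representation of a Markov chain by random maps~\cite{Ki}. Let $P(a,b)$ be the probability of the transition from $a$ to $b$. Give each map $g\colon\Ascr\to\Ascr$ the weight $\prod_aP(a,g(a))$, and take the maps of positive weight as a new alphabet. Let $V_1,\dots,V_k$ be copies of $\C^d$. The \emph{lift} of $A$ is the Bernoulli cocycle $\tilde A$ on $V_1\oplus\dots\oplus V_k$ for which $\tilde A_g$ sends $V_a$ to $V_{g(a)}$ by the matrix $A_{g(a)}$.

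\begin{lemma}\label{lem lift}
$L_j(\tilde A)=L_j(A)$ for $j\le d$, and $L_j(\tilde A)=-\infty$ for $j>d$.
\end{lemma}

\begin{proof}
Under independent random maps the orbit of each symbol is a copy of the chain, and two orbits move independently until they meet. By primitivity, all orbits have merged at some almost surely finite time $\tau$. For $m\ge\tau$ the iterate $\tilde A^m$ has rank at most $d$. If $\omega$ is the orbit of the symbol $1$, then for $j\le d$,
$$\norm{\wedge^jA^m(\omega)}\le\norm{\wedge^j\tilde A^m}\le\norm{\wedge^jA^{m-\tau}(f^\tau\omega)}\,\norm{\tilde A^\tau}^j .$$
Hence $\Lambda_j(\tilde A)=\Lambda_j(A)$.
\end{proof}

In Sections~\ref{norms} to~\ref{nontangential} the measure is from now on Bernoulli, unless otherwise stated. The next two lemmas are standard, compare~\cite{FK,He}. We include proofs because our matrices may be singular.

\begin{lemma}\label{lem upper}
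If $L_1(A)<\lambda$, there are $s\in(0,1]$ and $c,C>0$ such that
$\E_m\norm{B_w}^s\le Ce^{(s\lambda-c)m}$ for all $m$ and all $B$ near $A$. In particular $\Pp_m(\norm{B_w}>e^{\lambda m})\le Ce^{-cm}$.
\end{lemma}

\begin{proof}
Choose $m_0$ with $\E_{m_0}\log\norm{A_w}<\lambda m_0$. As $s\to0$, the quantity $s^{-1}\log\E_{m_0}\norm{A_w}^s$ tends to $\E_{m_0}\log\norm{A_w}$, also when the latter is $-\infty$. So $\E_{m_0}\norm{B_w}^s\le e^{(s\lambda-c)m_0}$ for some $s,c>0$ and all $B$ near $A$. Now use submultiplicativity and independence.
\end{proof}

\begin{lemma}\label{lem blocks}
If $B$ is block triangular with diagonal blocks $G$ and $H$, then
\begin{equation}\label{union}
\Lambda_j(B)=\max_i\big(\Lambda_i(G)+\Lambda_{j-i}(H)\big).
\end{equation}
Thus the spectrum of a cocycle is the union, with multiplicities, of the spectra of its composition factors. Two cocycles with the same traces on all words have the same spectrum.
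\end{lemma}

\begin{proof}
Let $\lambda>\max(L_1(G),L_1(H))$. By Jensen's inequality, Lemma~\ref{lem upper} holds for $G$ and $H$ with a common $s$. The off-diagonal block of $B_w$ is a sum of $m=|w|$ terms. Each is a product of an iterate of $H$, a bounded matrix and an independent iterate of $G$. Since $t\mapsto t^s$ is subadditive, $\E_m\norm{B_w}^s\le Cme^{s\lambda m}$, so $L_1(B)\le\lambda$. The opposite inequality is clear, and $L_1(B)=\max(L_1(G),L_1(H))$.

This extends to any number of blocks. As $\wedge^jB$ is block triangular with diagonal blocks $\wedge^iG\otimes\wedge^{j-i}H$, we obtain~\eqref{union}. The last claim follows from the Brauer-Nesbitt theorem: in characteristic zero, the traces determine the composition factors.
\end{proof}

A cocycle $G$ is \emph{quasi-irreducible} if its restriction to every nonzero invariant subspace has top exponent $L_1(G)$. If $L_1(A)>L_2(A)$, then by Lemma~\ref{lem blocks} exactly one composition factor $S$ of $A$ has $L_1(S)=L_1(A)$, and it occurs once.

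\begin{proposition}\label{prop norms}
Let $B^{(n)}\to A$, where $L_1(A)>L_2(A)$, and let $S$ be as above. After passing to a subsequence, there are convergent sequences of cocycles $G^{(n)}\to G$ and $H^{(n)}\to H$, and constants $\ell\ge1$, $c>0$, $K\ge e$, with the following properties.
\begin{enumerate}
\item $H^{(n)}$ is conjugate to the restriction of $B^{(n)}$ to a proper invariant subspace, possibly zero, and $G^{(n)}$ is conjugate to the quotient cocycle. Moreover $\norm{G_a^{(n)}}\le K$.
\item The spectrum of $A$ is the union of the spectra of $G$ and $H$.
\item For every word $w$ and every unit vector $y$,
\begin{equation}\label{connect}
\max_{|v|\le\ell}\norm{G^{(n)}_wG^{(n)}_v\,y}\ \ge\ c\,\norm{S_w}-K^{|w|+1}\norm{B^{(n)}-A}.
\end{equation}
\item $G$ is quasi-irreducible and $L_1(G)=L_1(A)$.
\end{enumerate}
\end{proposition}

For a single irreducible cocycle, an inequality like~\eqref{connect} goes back to Feng~\cite{Fe}. The point here is its uniformity near a reducible one.

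\begin{proof}
Throughout, $B$ is close to $A$ and the constants do not depend on $B$.

\emph{Short words.} Let $R$ be the ring of polynomials in the entries of $B$. By Hilbert's basis theorem, the $R$-submodule of $\Mat_d(R)$ spanned by all the $B_u$ is spanned by those with $|u|\le\ell$, for some $\ell\ge1$. So for each word $u$,
\begin{equation}\label{short}
B_u=\sum_{|v|\le\ell}c_{uv}(B)\,B_v\qquad\text{with }c_{uv}\in R .
\end{equation}

\emph{A projection.} The factor $S$ is not isomorphic to any other factor of $A$. By the density theorem there is a noncommutative polynomial $h$ such that $h(S)$ is a projection of rank one and $h$ vanishes on the other factors. Then $1$ is a simple eigenvalue of $h(A)$, and all its other eigenvalues are $0$. Hence
$$e_B:=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-h(B))^{-1}\,dz$$
is a projection of rank one that depends holomorphically on $B$. By the Cayley-Hamilton theorem it is a linear combination, with bounded coefficients, of products $B_u$ of bounded length. Write $e_B=x\,\xi$, with $x$ a column and $\xi$ a row vector, and put
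$$[w]_B:=\max_{|u|,|v|\le\ell}|\tr(e_BB_uB_wB_v)|=\max_{|u|,|v|\le\ell}|\xi B_uB_wB_vx| .$$
For $B=A$ these traces equal $\tr(h(S)S_uS_wS_v)$. By~\eqref{short} and Burnside's theorem, the $S_u$ with $|u|\le\ell$ span the full matrix algebra. So $M\mapsto\max_{u,v}|\tr(h(S)S_uMS_v)|$ is a norm, and $[w]_A\ge c\norm{S_w}$. Replacing the factors one at a time, we get
\begin{equation}\label{bracket}
[w]_B\ge c\,\norm{S_w}-K^{|w|+1}\norm{B-A} .
\end{equation}

\emph{The norm.} Consider the Hermitian seminorm
$$|y|_B^2:=\sum_{|u|\le\ell}|\xi B_uy|^2 ,$$
known in control theory as an observability Gramian. By~\eqref{short} we have $|B_ay|_B\le K|y|_B$. So its null space $W$ is invariant, and $W\ne\C^d$ because $\xi x=1$. For $B=B^{(n)}$, let $G^{(n)}$ be the action on $\C^d/W$ in a basis orthonormal for $|\cdot|_B$. Let $H^{(n)}$ be the action on $W$ in a basis orthonormal for the standard product. Both sequences are bounded, so along a subsequence they have constant dimensions and converge. This proves (1). In the limit $\tr A_w=\tr G_w+\tr H_w$ for all $w$, and Lemma~\ref{lem blocks} gives (2).

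Let $|y|_B=1$. There is a word $u'$ with $|u'|\le\ell$ and $|\xi B_{u'}y|\ge c$. If $u,v$ realize the maximum defining $[w]_B$, then
$$|B_w\,(B_ve_BB_{u'})\,y|_B\ge|\xi B_uB_wB_vx|\,|\xi B_{u'}y|\ge c\,[w]_B .$$
By~\eqref{short}, the matrix $B_ve_BB_{u'}$ is a linear combination of the $B_{v'}$, $|v'|\le\ell$, with bounded coefficients. So $|B_wB_{v'}y|_B\ge c'[w]_B$ for one of these $v'$. Together with~\eqref{bracket}, this proves (3).

Letting $n\to\infty$ in~\eqref{connect} shows that on any nonzero $G$-invariant subspace the norm of $G_w$ is at least $cK^{-\ell}\norm{S_w}$. The top exponent there is thus at least $L_1(A)$. Since $L_1(G)\le L_1(A)$ by (2), this proves (4).
\end{proof}

\section{The determinant criterion}\label{determinant}

In this section we prove Theorem~\ref{thm determinant}. The argument of Furstenberg and Kifer~\cite{FK} breaks down for singular matrices because the logarithmic integrand is unbounded. The next lemma shows that the convergence of a volume exponent supplies the missing uniform integrability.

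\begin{lemma}\label{lem FK}
Let $G^{(n)}\to G$ with $G$ quasi-irreducible. If $\Lambda_j(G^{(n)})\to\Lambda_j(G)>-\infty$ for some $j\ge1$, then $L_1(G^{(n)})\to L_1(G)$.
\end{lemma}

\begin{proof}
By upper semicontinuity it is enough to bound $L_1(G^{(n)})$ from below, and we may pass to subsequences. After rescaling, all components have norm at most $1$.

Let $\mathscr F$ be the compact space of pairs $(\hat y,E)$, where $E$ is a $j$-dimensional subspace and $\hat y\subset E$ is a line. Let $y\in\hat y$ and $z_E\in\wedge^jE$ be unit vectors. On $\Ascr\times\mathscr F$ define
$$\varphi(a,\hat y,E):=\log\norm{G_ay},\qquad\psi(a,\hat y,E):=\log\norm{(\wedge^jG_a)\,z_E},$$
and define $\varphi_n,\psi_n$ in the same way from $G^{(n)}$. By Hadamard's inequality,
\begin{equation}\label{hadamard}
\psi\le\varphi\le0\quad\text{and}\quad\psi_n\le\varphi_n\le0 .
\end{equation}

Give $\mathscr F$ its unitarily invariant probability. For every matrix $M$ there is a subspace $E'$ with $\norm{(\wedge^jM)z_E}\ge\norm{\wedge^jM}\,|\langle z_E,z_{E'}\rangle|$ for all $E$. Therefore
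\begin{equation}\label{haar}
\int\log\norm{(\wedge^jM)z_E}\,dE\ge\log\norm{\wedge^jM}-C ,
\end{equation}
with $C$ independent of $M$. For large $n$ all words of $G^{(n)}$ have rank at least $j$. So the random orbit under $G^{(n)}$ of a random point of $\mathscr F$ is almost surely well defined. Let $\nu_n$ be the average of its laws at the times $0,\dots,T_n-1$, and let $\eta_n:=p\times\nu_n$. The sums of $\varphi_n$ and $\psi_n$ along an orbit telescope. Taking $T_n\ge n$ large and using~\eqref{haar}, we obtain
\begin{equation}\label{two bounds}
\int\varphi_n\,d\eta_n\le L_1(G^{(n)})+\frac1n,\qquad\int\psi_n\,d\eta_n\ge\Lambda_j(G^{(n)})-\frac Cn .
\end{equation}

Assume that $\nu_n\to\nu$ weakly and put $\eta:=p\times\nu$. For $t>0$ write $g^t:=\max(g,-t)$. The functions $\varphi_n^t,\psi_n^t$ are continuous and converge uniformly to $\varphi^t,\psi^t$. By~\eqref{two bounds}, $\int\psi^t\,d\eta\ge\Lambda_j(G)$ for all $t$, so $\int\psi\,d\eta\ge\Lambda_j(G)>-\infty$. The open set $\{\psi>-\infty\}$ therefore has full $\eta$-measure. On this set the action of $G$ on $\mathscr F$ is defined, and it is the locally uniform limit of the actions of $G^{(n)}$. Since $T_n\to\infty$, it follows that $\nu$ is stationary for $G$. Stationarity gives $m\int\psi\,d\eta\le\E_m\log\norm{\wedge^jG_w}$ for all $m$, and hence
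\begin{equation}\label{no defect}
\int\psi\,d\eta=\Lambda_j(G).
\end{equation}

By~\eqref{hadamard} we have $\varphi_n^t-\varphi_n\le\psi_n^t-\psi_n$. Integrating and using~\eqref{two bounds},
$$\liminf_{n\to\infty}L_1(G^{(n)})\ge\int\varphi^t\,d\eta-\int\psi^t\,d\eta+\Lambda_j(G).$$
By~\eqref{no defect}, the right side tends to $\int\varphi\,d\eta$ as $t\to\infty$.

It remains to see that $\int\varphi\,d\eta\ge L_1(G)$. By ergodic decomposition we may assume that $\nu$ is ergodic. Put $\lambda:=\int\varphi\,d\eta$. The vectors $y$ for which $\limsup\frac1m\log\norm{G^m(\omega)y}\le\lambda$ almost surely form a linear subspace. It is invariant because all $p_a>0$, and it is nonzero by Birkhoff's theorem. The top exponent on this subspace is at most $\lambda$, so quasi-irreducibility gives $L_1(G)\le\lambda$.
\end{proof}

\begin{proposition}\label{prop top}
Let $B^{(n)}\to A$, with $L_1(A)>L_2(A)$ and $\rho=\rho(A)$. If $\Lambda_\rho(B^{(n)})\to\Lambda_\rho(A)$, then $L_1(B^{(n)})\to L_1(A)$.
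\end{proposition}

\begin{proof}
It suffices to find, in any subsequence, a further one along which this holds. Apply Proposition~\ref{prop norms} and let $j:=\rho(G)\ge1$, so that $\rho(H)=\rho-j$. In formula~\eqref{union} for $\Lambda_\rho(B^{(n)})$, each term with $i\ne j$ tends to $-\infty$, by upper semicontinuity. Hence
$$\Lambda_j(G^{(n)})+\Lambda_{\rho-j}(H^{(n)})\longrightarrow\Lambda_\rho(A)=\Lambda_j(G)+\Lambda_{\rho-j}(H).$$
Both summands are upper semicontinuous, so $\Lambda_j(G^{(n)})\to\Lambda_j(G)$. By Lemma~\ref{lem FK}, $L_1(B^{(n)})\ge L_1(G^{(n)})\to L_1(G)=L_1(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm determinant}]
The condition is clearly necessary. For the converse, Lemma~\ref{lem lift} lets us assume that $\mu$ is Bernoulli. Let $j$ be a gap of $A$. The cocycle $\wedge^jA$ has a simple top exponent and exactly $J:=\binom\rho j$ finite exponents. Summing over the $j$-element subsets of $\{1,\dots,\rho\}$ gives, for every $B$,
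$$\Lambda_J(\wedge^jB)\ge\binom{\rho-1}{j-1}\Lambda_\rho(B),$$
with equality for $B=A$. By the hypothesis and upper semicontinuity, $\Lambda_J(\wedge^jB^{(n)})\to\Lambda_J(\wedge^jA)$. Proposition~\ref{prop top} then gives $\Lambda_j(B^{(n)})\to\Lambda_j(A)$. We conclude by Lemma~\ref{lem gaps}.
\end{proof}

\section{Non-tangential continuity}\label{nontangential}

In this section we prove Theorem~\ref{thm nontangential}. A cocycle at distance $\ep$ from $A$ imitates $A$ on blocks of length $m\asymp\log(1/\ep)$. By~\eqref{approach}, a single letter can contract a vector by at most $e^{-O(m)}$. We will show that from any position a vector has a fixed positive chance of growing correctly for a time much longer than $m$. The losses are then negligible on average. Blocks of logarithmic length are also used in~\cite{FGQ}, where the losses are controlled by averaging over the noise. Here inequality~\eqref{connect} takes the place of the noise.

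\begin{proposition}\label{prop renewal}
In the setting of Proposition~\ref{prop norms}, assume that $L_1(A)=0$ and $\norm{B^{(n)}-A}\le\ep_n\to0$. Assume also that there are $N<\infty$ and nonempty sets $Y_n$ of nonzero vectors such that
\begin{equation}\label{conorm}
G^{(n)}_ay\in Y_n\quad\text{and}\quad\norm{G^{(n)}_ay}\ge\ep_n^N\norm y\qquad\text{for all }y\in Y_n,\ a\in\Ascr .
\end{equation}
Then $\liminf L_1(G^{(n)})\ge0$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2)$ with $L_2(A)<-10\delta$, and an integer $M\ge2$. All assertions below hold for $n$ large in terms of $\delta$ and $M$. Write $F:=G^{(n)}$ and
$$m:=\Big\lfloor\frac{\log(1/\ep_n)}{4\log K}\Big\rfloor,\qquad\text{so that}\quad K^{-8m}\le\ep_n\le K^{-4m} .$$
For $|w|\le2m$ the last term of~\eqref{connect} is at most $e^{-m}$. Also $\ep_n^N\ge e^{-C_1m}$, where $C_1:=8N\log K$.

\smallskip

\textbf{Step 1: good pairs.} Let $w',w''$ be words of length $m$, and put $X:=F_{w'}$, $Z:=F_{w''}$. Call the pair \emph{good} if
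$$\norm X,\norm Z\le e^{\delta m},\qquad\norm{\wedge^2X}\le e^{-10\delta m},\qquad\norm{S_{w'}},\norm{S_{w'w''}}\ge e^{-\delta m/2}.$$
The probability of this event tends to $1$ as $n\to\infty$. For the upper bounds this follows from Lemma~\ref{lem upper} applied to $G$ and $\wedge^2G$, in view of Proposition~\ref{prop norms}(2). The lower bounds follow from $L_1(S)=0$.

For a good pair, inequality~\eqref{connect} gives
\begin{equation}\label{large}
\norm{ZX}\ge e^{-\delta m}\quad\text{and}\quad\max_{|v|\le\ell}\norm{XF_vy}\ge K^\ell e^{-\delta m}\ \text{ for every unit vector }y .
\end{equation}
A good pair also has the following property, an elementary form of the avalanche principle~\cite{GS}:
\begin{equation}\label{chain}
\norm{Xy}\ge e^{-4\delta m}\norm y\quad\Longrightarrow\quad\norm{ZXy}\ge e^{-4\delta m}\norm{Xy}.
\end{equation}
Indeed, let $\norm y=1$ and take a unit vector $y'$ with $\norm{ZXy'}\ge e^{-\delta m}$. Then $\norm{Xy'}\ge e^{-2\delta m}$. The unit vectors $z:=Xy/\norm{Xy}$ and $z':=Xy'/\norm{Xy'}$ satisfy
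$$\norm{z\wedge z'}\le e^{(-10+4+2)\delta m}=e^{-4\delta m}\quad\text{and}\quad\norm{Zz'}\ge e^{-2\delta m}.$$
Some unimodular multiple of $z'$ lies within $2\norm{z\wedge z'}$ of $z$. Hence $\norm{Zz}\ge e^{-2\delta m}-2e^{-3\delta m}\ge e^{-4\delta m}$, which is~\eqref{chain}.

\smallskip

\textbf{Step 2: a stopping time.} Let $y_0\in Y_n$ and $y_t:=F^t(\omega)y_0$. Put $C_2:=2+2\log K$. Let $\tau\ge1$ be the first time $t$ at which $t=Mm$ or
$$\log\frac{\norm{y_t}}{\norm{y_0}}<-4\delta t-C_2m .$$
By~\eqref{conorm} the last step loses at most $C_1m$. So in all cases
\begin{equation}\label{overshoot}
\log\frac{\norm{y_\tau}}{\norm{y_0}}\ge-4\delta\tau-(C_1+C_2)\,m .
\end{equation}
We claim that
\begin{equation}\label{survive}
\Pp(\tau=Mm)\ge c_0:=\frac{(\min_ap_a)^\ell}{2\,\#\{v:|v|\le\ell\}} .
\end{equation}

By homogeneity, take $\norm{y_0}=1$. Consider the words $u$ made of $M$ blocks of length $m$ in which every two consecutive blocks form a good pair. They have total probability at least $1/2$. Let $X$ be the matrix of the first block of such a word $u$. By~\eqref{large} there is $v$ with $|v|\le\ell$ and
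$$\norm{XF_vy_0}\ge e^{-\delta m}\max(1,\norm{F_vy_0}).$$
Suppose that $\omega_1\omega_2\dots$ begins with $vu$. Applying~\eqref{chain} repeatedly, we get $\norm{y_{|v|+im}}\ge e^{-4\delta im}$ for $1\le i\le M$. Given $t\le Mm$, let $i\ge1$ be least with $|v|+im\ge t$. Then $im\le t+m$ and $|v|+im-t\le2m$. Since each letter expands by at most $K$,
$$\log\norm{y_t}\ge-4\delta(t+m)-2m\log K\ge-4\delta t-C_2m .$$
Thus $\tau=Mm$. By the pigeonhole principle, a single $v$ serves a set of words $u$ of probability at least $1/(2\,\#\{v:|v|\le\ell\})$. This proves~\eqref{survive}.

\smallskip

\textbf{Step 3: iteration.} Since $y_\tau\in Y_n$, we may restart the construction from $y_\tau$, and so on. This gives durations $\tau_1,\tau_2,\dots\in[1,Mm]$. By~\eqref{survive} and the strong Markov property, each has conditional expectation at least $c_0Mm$ given the past. The law of large numbers for bounded martingale differences yields
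$$\liminf_{i\to\infty}\frac{\tau_1+\dots+\tau_i}i\ge c_0Mm\qquad\text{almost surely.}$$
Summing~\eqref{overshoot} over the first $i$ runs and dividing by $\tau_1+\dots+\tau_i$, we obtain
$$L_1(G^{(n)})\ge-4\delta-\frac{C_1+C_2}{c_0M}.$$
The constants $c_0,C_1,C_2$ do not depend on $n$, $M$ or $\delta$. Let $n\to\infty$, and then $M\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm nontangential}]
Condition~\eqref{approach} is preserved, for large $n$, by exterior powers and by multiplication by a nonzero constant, after replacing $\ep_n$ with $\sqrt{\ep_n}$ and enlarging $N$. By Lemma~\ref{lem gaps} it therefore suffices to show that $L_1(B^{(n)})\to0$ when $0=L_1(A)>L_2(A)$. Only the lower bound is at issue, and we may pass to subsequences.

Assume first that $\mu$ is Bernoulli, and apply Proposition~\ref{prop norms}. The eigenvalues of $G_a^{(n)}$ are eigenvalues of $B_a^{(n)}$, so they have modulus at least $\ep_n^N$. Hence $|\det G_a^{(n)}|\ge\ep_n^{Nd}$. Since $\norm{G_a^{(n)}}\le K$, the least singular value of $G_a^{(n)}$ is at least $K^{-d}\ep_n^{Nd}$. Thus~\eqref{conorm} holds, with a larger $N$, for the set of all nonzero vectors. As $L_1(B^{(n)})\ge L_1(G^{(n)})$, Proposition~\ref{prop renewal} finishes the proof.

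If $\mu$ is Markov, apply Proposition~\ref{prop norms} to the lifts $\tilde B^{(n)}\to\tilde A$, whose distance is $O(\ep_n)$. Let $V_a'$ be the image of $V_a$ in the space on which $G^{(n)}$ acts, and let $Y_n:=\bigcup_aV_a'\setminus\{0\}$. This set is nonempty because the $V_a'$ span. Given $a$ and a letter $g$ of the new alphabet, there is a word $w$ of length at most $k$ that starts with $g$ and brings the symbol $a$ back to itself. The lift $\tilde B_w^{(n)}$ acts on $V_a$ as a product of at most $k$ components of $B^{(n)}$. So the eigenvalues of $G_w^{(n)}$ on $V_a'$ have modulus at least $\ep_n^{Nk}$. As above, for $y\in V_a'$,
$$K^k\norm{G^{(n)}_gy}\ge\norm{G^{(n)}_wy}\ge K^{-kd}\ep_n^{Nkd}\norm y .$$
This gives~\eqref{conorm}. We conclude by Proposition~\ref{prop renewal} and Lemma~\ref{lem lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor curves}]
Each $\det B_a(t)$ vanishes to finite order at $0$, so the inverses grow at most like a power of $1/|t|$. Along any sequence of nonzero $t_n\to0$, condition~\eqref{approach} holds for large $n$ with $\ep_n=|t_n|^{1/2}$.
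\end{proof}

\section{Continuity dichotomy}\label{dichotomy}

In this section we prove Theorem~\ref{thm dichotomy} and Corollary~\ref{cor analytic}. Now $\K$ is $\R$ or $\C$, and $\mu$ is Bernoulli or Markov. By Theorem~\ref{thm determinant} we only need to control $\Lambda_r$.

Relabel the alphabet so that $\rank A_1=r$. An \emph{excursion} is a word $v$, possibly empty, that does not contain the symbol $1$ and such that $1v1$ is admissible. The excursions between successive visits to $1$ are independent, with a common law $\pi$ under which $|v|$ has exponential tails. The visits have frequency $q:=\mu(\omega_0=1)$.

For a cocycle $B$ write $T_w:=\wedge^rB_w$. If $T_1=x\,\xi$ has rank one, then
$$T_1T_{v_i}T_1\cdots T_{v_1}T_1=\Big(\prod_{l=1}^i\xi T_{v_l}x\Big)\,T_1,$$
and the law of large numbers gives
\begin{equation}\label{series}
\Lambda_r(B)=q\sum_v\pi(v)\log|\xi T_vx|=q\sum_v\pi(v)\log|\tr(T_1T_v)| .
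\end{equation}
In dimension two this formula appears in~\cite{LR,DDGK2}. To bound its terms from below we use two facts about polynomials without zeros. The first is a weak form of the main theorem of Jeronimo, Perrucci and Tsigaridas~\cite{JPT}.

\begin{lemma}[\cite{JPT}]\label{lem JPT}
Let $\mathscr K\subset\R^s$ be a compact set defined by finitely many polynomial equations and weak inequalities with integer coefficients. There is $C$ with the following property. If an integer polynomial $g$ is positive on $\mathscr K$, has degree at most $D\ge2$ and has coefficients of modulus at most $H\ge2$, then $\log\min_{\mathscr K}g\ge-D^C\log H$.
\end{lemma}

\begin{lemma}\label{lem affine}
Let $g\colon\K^s\to\K$ be affine in each variable and have no zero in a box $\{|t_i-t_i^0|\le\eta\text{ for all }i\}$. Then $|g|\le2^s|g(t^0)|$ on this box.
\end{lemma}

\begin{proof}
If $\alpha+\beta t\ne0$ for $|t|\le\eta$, then $|\beta|\eta<|\alpha|$, so $|\alpha+\beta t|\le2|\alpha|$ there. Apply this to one variable at a time.
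\end{proof}

Write $A_1=UV$, where $U$ is a $d\times r$ matrix and $V$ is an $r\times d$ matrix. From now on $x:=\wedge^rU$ and $\xi:=\wedge^rV$, so that $\wedge^rA_1=x\,\xi$.

\begin{proposition}\label{prop cone}
Assume that alternative \textup{(a)} of Theorem~\ref{thm dichotomy} fails. There are $\kappa,C>0$ such that for all $B$ near $A$ and all excursions $v$,
\begin{equation}\label{transverse}
|\xi T_vx|\ge\kappa\norm{T_v}\quad\text{and}\quad\big|\log\norm{T_v}\big|\le C(1+|v|)^C .
\end{equation}
Moreover, let $\eta>0$ be small and let $D_\eta:=\{y:\norm{y-x}\le\eta\}$. If $B$ is close enough to $A$ in terms of $\eta$, then for all $y\in D_\eta$ and all excursions $v$,
\begin{equation}\label{cone}
\Big|\frac{\xi T_vy}{\xi T_vx}-1\Big|\le C\eta\le\frac12\quad\text{and}\quad T_1T_vy\in(\xi T_vy)\,D_\eta .
\end{equation}
\end{proposition}

\begin{proof}
Regard $\Mat_d(\K)^k$ as a real Euclidean space. Choose a closed box $Q$ with rational vertices that contains $A$ in its interior and on which all admissible words have rank at least $r$. The square of the Hilbert-Schmidt norm of $T_v$ is an integer polynomial that is positive on $Q$. Its degree is at most $2r|v|$ and its coefficients are at most $C^{1+|v|}$. Lemma~\ref{lem JPT} gives the lower bound for $\log\norm{T_v}$ in~\eqref{transverse}, and the upper bound is trivial.

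The matrix $B_v$ does not involve $B_1$. So we may replace $B_1$ by $U'V'$, with $(U',V')$ in a fixed small box around $(U,V)$, without changing $B_v$ and without leaving $Q$. The word $1v1$ then has matrix $U'(V'B_vU')V'$ and rank at least $r$. Therefore
$$(\wedge^rV')\,T_v\,(\wedge^rU')=\det(V'B_vU')\ne0 .$$
This expression is affine in each entry of $U'$ and $V'$. By Lemma~\ref{lem affine}, its modulus on the box is at most $4^{dr}|\xi T_vx|$. On the other hand, the vectors $\wedge^rU'$ span $\wedge^r\K^d$ and the covectors $\wedge^rV'$ span its dual. Hence $T\mapsto\sup|(\wedge^rV')T(\wedge^rU')|$ is a norm. This proves the first inequality in~\eqref{transverse}.

The first part of~\eqref{cone} follows, since $|\xi T_v(y-x)|\le\norm\xi\,\norm{T_v}\,\eta$. For the second, write
$$T_1T_vy=(\xi T_vy)\Big(x+\frac{(T_1-x\xi)\,T_vy}{\xi T_vy}\Big).$$
Since $|\xi T_vy|\ge\kappa\norm{T_v}/2$, the fraction has norm at most $C\norm{T_1-x\xi}$. This is less than $\eta$ when $B$ is close to $A$.
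\end{proof}

Given excursions $v_1,\dots,v_i$, put
$$M_i:=T_1T_{v_i}\cdots T_1T_{v_1}\quad\text{and}\quad\phi_i:=\xi\,T_{v_i}M_{i-1},\qquad\text{where }M_0:=I.$$
By induction,~\eqref{cone} shows that for all $y\in D_\eta$,
\begin{equation}\label{product}
M_iy\in\phi_i(y)\,D_\eta\quad\text{and}\quad(1-C\eta)^i\le\frac{|\phi_i(y)|}{\prod_{l=1}^i|\xi T_{v_l}x|}\le(1+C\eta)^i .
\end{equation}
We always take $\eta\le\norm x/2$.

\begin{proof}[Proof of Theorem~\ref{thm dichotomy}]
The two alternatives clearly exclude each other. Assume that (a) fails. By~\eqref{transverse}, the series
$$\Phi(B):=q\sum_v\pi(v)\log|\xi T_vx|$$
converges uniformly near $A$, so $\Phi$ is finite and continuous there. By~\eqref{series}, $\Lambda_r(A)=\Phi(A)>-\infty$. Since $A_1$ has rank $r$, it follows that $\rho(A)=r$.

By~\eqref{product} and the law of large numbers, $\Lambda_r(B)\ge\Phi(B)+\log(1-C\eta)$ whenever $B$ is close enough to $A$ in terms of $\eta$. Hence $\liminf_{B\to A}\Lambda_r(B)\ge\Lambda_r(A)$, and $\Lambda_r$ is continuous at $A$. Theorem~\ref{thm determinant} now gives (b).
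\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor analytic}]
In both parts, (a) gives the first alternative. So assume that (a) fails. Fix $\eta$ and a convex open neighborhood $\mathscr V$ of $A$ on which Proposition~\ref{prop cone} holds.

(1) Let $v_1,v_2,\dots$ be independent excursions and put $u_i(B):=\frac qi\,\E\log|\phi_i(x)|$. Each $\phi_i(x)$ is a holomorphic function of $B$ with no zeros in $\mathscr V$. By~\eqref{transverse} and~\eqref{product},
\begin{equation}\label{dominate}
\big|\log|\phi_i(x)|\big|\le C\sum_{l=1}^i(1+|v_l|)^C .
\end{equation}
So the functions $u_i$ are pluriharmonic and uniformly bounded on $\mathscr V$.

The linear form $\phi_i$ has no zero in the ball $D_\eta$, so $|\phi_i|\le2|\phi_i(x)|$ there. By the first part of~\eqref{product}, $\norm{M_i}$ and $|\phi_i(x)|$ are then comparable, uniformly in $i$. Thus $\frac qi\log|\phi_i(x)|\to\Lambda_r(B)$ almost surely. By~\eqref{dominate} these variables are uniformly integrable, so $u_i(B)\to\Lambda_r(B)$. A bounded pointwise limit of pluriharmonic functions is pluriharmonic.

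(2) Now $T_w=B_w$, and we may take $x$ and $\xi$ with nonnegative entries. Every word $w$ has the form $v_11v_21\dots1v_i$. By~\eqref{transverse} and~\eqref{cone} there is $c>0$ such that
$$|\xi B_wy|\ge c\,\norm{B_wy}>0\qquad\text{for all }w,\ y\in D_\eta,\ B\in\mathscr V .$$
For fixed $w$, the sign of $\xi B_wy$ is constant on the connected set $\mathscr V\times D_\eta$. It is positive at $(A,x)$.

Take $B_a:=A_a-t\,x\xi$, with $t>0$ small. Let $\mathscr C$ be the closed convex cone generated by all the vectors $B_wy$ with $y\in D_\eta$. It is invariant under $B$ and contains $x$ in its interior. It is proper, because $\xi z\ge c\norm z$ on $\mathscr C$. For $z\in\mathscr C\setminus\{0\}$, the vector
$$A_az=B_az+t\,(\xi z)\,x$$
lies in the interior of $\mathscr C$. So $A$ strictly preserves $\mathscr C$, and by Ruelle's theorem~\cite{Ru} the top exponent is analytic near such a cocycle.
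\end{proof}

There is also a dichotomy inside algebraic families. It allows perturbations that keep the ranks of the components fixed. It also applies when the least rank is attained only by a longer word.

\begin{theorem}\label{thm relative}
Let $\mathscr X\subset\Mat_d(\K)^k$ be defined by finitely many polynomial equations and weak inequalities with integer coefficients in the real coordinates. Let $r\ge1$, and assume that some admissible word $u$ has rank at most $r$ throughout $\mathscr X$. Then every $A\in\mathscr X$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $A$ is a limit of cocycles in $\mathscr X$ with an admissible word of rank less than $r$.
\item[(b)] $L_r(A)>-\infty$, and the restrictions of $L_1,\dots,L_d$ to $\mathscr X$ are continuous at $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the admissible words of length $|u|$ as a new alphabet. This multiplies the exponents by $|u|$ and turns $u$ into a symbol, which we call $1$. If (a) fails, there is a rational box $Q$ around $A$ such that, on $\mathscr X\cap Q$, the matrix $T_1$ has rank one and $T_1T_vT_1=\tr(T_1T_v)\,T_1\ne0$ for all excursions $v$. By Lemma~\ref{lem JPT} applied to $|\tr(T_1T_v)|^2$, the series~\eqref{series} converges uniformly on $\mathscr X\cap Q$. So $\Lambda_r$ is finite and continuous there, and $\rho(A)=r$. Now apply Theorem~\ref{thm determinant}.
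\end{proof}

\begin{remark}\label{rmk ae}
Fix ranks $r_1,\dots,r_k\ge1$ with minimum $r$, and write $A_a=U_aV_a$ with $U_a$ of size $d\times r_a$ and $V_a$ of size $r_a\times d$. As a function of the complex matrices $U_a,V_a$, the quantity $\Lambda_r$ is a decreasing limit of plurisubharmonic functions. It is finite when $A_a=\diag(I_{r_a},0)$ for all $a$. So the set where it equals $-\infty$ is pluripolar, and has Lebesgue measure zero in both the complex and the real parameter space. Subharmonicity is used for the same purpose in~\cite{DDGK1}.
\end{remark}

\section{Examples}\label{examples}

\begin{example}\label{ex sharp}
The approach region in Theorem~\ref{thm nontangential} is optimal. Let $N(\ep)$ be any function that tends to infinity as $\ep\to0$. Consider the cocycle $A=(\diag(1,0),R_\theta)$ of~\cite{AEV,DF}, where $R_\theta$ is the rotation by $\theta$ and the weights are $(\frac12,\frac12)$. By~\eqref{series},
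$$L_1(A)=\sum_{j\ge0}2^{-j-2}\log|\cos j\theta| .$$
Write $\theta=\pi\alpha/2$, where $\alpha$ is irrational with convergents $a_i/b_i$. For $b_i\le j<b_{i+1}$ we have $|\cos j\theta|\ge\dist(j\alpha,\Z)\ge1/(2b_{i+1})$. Therefore
$$L_1(A)\ge-\sum_i2^{-b_i}\log(2b_{i+1}).$$

Take all partial quotients of $\alpha$ equal to $1$, except along a sparse sequence. At the $n$-th exceptional step, choose $i$ with $a_i$ odd and with $b_i$ so large that $N(\ep)\ge4^n$ for $\ep\le1/b_i$. Enlarging $i$ if necessary, choose the next partial quotient so that
$$2^{b_i-n}\le\log b_{i+1}\le2^{b_i-n+1}.$$
Then $L_1(A)>-\infty$. With this $i$, put
$$\theta_n:=\frac{\pi a_i}{2b_i},\qquad\ep_n:=|\theta-\theta_n|\le\frac1{b_{i+1}},\qquad t_n:=\ep_n^{N(\ep_n)},$$
and let $B^{(n)}:=(\diag(1,t_n),R_{\theta_n})$. These cocycles satisfy~\eqref{approach} with $N(\ep_n)$ in place of $N$.

Both components of $B^{(n)}$ have norm $1$. Since $b_i\theta_n$ is an odd multiple of $\pi/2$, the word $1\,2^{b_i}\,1$, with $b_i$ copies of the symbol $2$, has norm $t_n$. It occurs with frequency $2^{-b_i-2}$, and taking every other occurrence gives disjoint ones. Hence
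$$L_1(B^{(n)})\le2^{-b_i-3}\log t_n\le-2^{n-3}\longrightarrow-\infty .$$
\end{example}

\begin{example}\label{ex constant}
Suppose that all the components $A_a$ and all the products $A_aA_b$ have the same rank $r\ge1$. Then $\wedge^rA_a=x_a\xi_a$ with $\xi_ax_b\ne0$. For $B$ near $A$, the matrix $\wedge^rB_a$ maps the nonzero vectors of a thin cone around each $x_b$ to nonzero vectors of the thin cone around $x_a$. So alternative (a) of Theorem~\ref{thm dichotomy} fails, and all the exponents are continuous at $A$.

Duarte and Freijo~\cite{DF} proved continuity at such cocycles for perturbations of the same rank, assuming that the exterior powers are irreducible, and they left the reducible case open. Neither restriction is needed for continuity.
\end{example}

\begin{example}\label{ex strip}
Consider the Schr\"odinger operator on the strip $\Z\times\{1,\dots,W\}$ whose potential takes, independently at each site, the value $\lambda$ with probability $p\in(0,1)$ and a fixed real value otherwise. Fix an energy. The transfer matrices are indexed by the set $J\subset\{1,\dots,W\}$ of sites of a column where the potential equals $\lambda$. They have the form
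$$M_J(\lambda)=\begin{bmatrix}\lambda\,\Pi_J+V_J&-I\\ I&0\end{bmatrix},$$
where $\Pi_J$ is the coordinate projection and $V_J$ does not depend on $\lambda$.

The parameter $\lambda$ appears in only $|J|$ entries. So $A_J(t):=t^{|J|}\wedge^WM_J(1/t)$ is a polynomial in $t$, and it is invertible for $t\ne0$. The mean of $|J|$ is $pW$. By Corollary~\ref{cor curves}, at \emph{every} energy,
$$\lim_{\lambda\to+\infty}\Big(\sum_{j=1}^WL_j(M(\lambda))-pW\log\lambda\Big)=L_1(A(0))\in[-\infty,\infty).$$
For $W=1$, the singular cocycle $A(0)$ is the model for an infinite potential studied in~\cite[Example 5.4]{DDGK1}. As shown there, the right side is discontinuous at almost every energy in the spectrum.
\end{example}

\end{document}
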